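Claude

*Autonomous unpublished manuscript*

*Rapid Communication*

# Double layer capacitance of the restricted primitive model with ionic chains of any length: an exact link between Gaussian charge fluctuations and association

**Abstract.** A Gaussian theory of charge fluctuations is solved in closed form for the restricted primitive model containing free ions and chain-like aggregates of any length. One polynomial determines the screening parameter, the mass action law and the zero-voltage capacitance. For ion pairs the theory is identical to the associative mean spherical approximation. For longer chains it obeys the Debye–Hückel limiting law, which the usual ideal-chain closure violates. We prove that the solution decays at every density and temperature, and we bound the capacitance sharply over all chain distributions. We also solve the mesoscopic theory at a hard wall, where its inverse capacitance is the sum of all decay lengths. The mesoscopic capacitance is bounded, while that of the associating fluid is not. The recently suggested equivalence of the two theories therefore fails for every choice of association constants.

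**Key words:** EDL capacitance, concentrated electrolytes, ionic clusters, mesoscopic theory, associative mean spherical approximation

The charge stored at an electrode is governed by the electrical double layer (EDL). In concentrated electrolytes and ionic liquids this layer is shaped by ion size and strong Coulomb correlations [1]. The standard reference system is the restricted primitive model (RPM), a fluid of equal charged hard spheres in a dielectric continuum.

Blum obtained the RPM capacitance in the mean spherical approximation (MSA) [2]. The associative MSA (AMSA) adds ion pairs through a mass action law (MAL) [3,4] and was applied to the EDL in [5]. Trimers and tetramers were included in bulk thermodynamics in [6], and the MSA for charged chains was solved in the ideal-chain approximation [7–9]. Other EDL theories treat large aggregates in a mean-field or local-density description [10,11]. A recent review identifies the combination of aggregation with nonlocal electrostatic and excluded-volume correlations as an outstanding task [12].

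The mesoscopic theory [13–15] takes a different route, in which charge fluctuations replace the ion density by a smaller effective density. Patsahan [16] compared it numerically with the AMSA at two temperatures and found close capacitances at the lower one for high densities. That work suggested that the self-consistent Gaussian approximation is equivalent to the pairing equilibrium, and that larger aggregates would correspond to non-Gaussian corrections. Their treatment was left open.

In this letter we replace that numerical comparison by exact relations and extend it to chains of any length. The factorization method is Baxter's [17], and the description by a single screening parameter is due to Blum and coworkers [2,4,7]. The new elements are a charge-conserving closure for chains, its solution at a wall, the proof that it decays, and the comparison with the mesoscopic theory. All statements concern these approximate theories, not the exact RPM.

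Lengths are in units of the ion diameter $a$, and $C$ is in units of $C_{\rm H}=\epsilon/(4\pi a)$. The total ion density is $\rho$ and the Bjerrum length is $l_{\rm B}=1/T^*$. We put $\Lambda=\pi l_{\rm B}$ and $\kappa^2=4\Lambda\rho$.

***EDL capacitance of a quadratic functional.*** Both theories fit the following scheme. The field $c$ takes values in a finite-dimensional space with a nondegenerate symmetric bilinear form, for which we use Dirac notation. The adjoint is denoted by $\dagger$, and the charge density is $\langle1|c\rangle$. The free energy is $\frac12\iint\langle c|M|c\rangle$, with

$$M(k)=\frac{4\Lambda}{k^2}|1\rangle\langle1|+M_{\rm s}(k),\tag{1}$$

where $M_{\rm s}$ has finite range. The correlation function is $G=M^{-1}$.

The ion centres occupy $x>0$, and the electrode, with charge $\sigma$ per unit area, lies at $x=-1/2$. As in [2,5], the bulk kernel is used up to the wall. Stationarity requires

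$$(M_{\rm s}*c)(x)+\psi(x)|1\rangle=0\qquad(x>0),\tag{2}$$

where $\psi(x)=4\Lambda\int_x^\infty E$ and $E(x)=\sigma+\int_0^x\langle1|c\rangle$. The electrode potential is $\psi(0)+2\Lambda\sigma$. With a hat denoting the Laplace transform, this gives

$$\frac1C=\frac12+\lambda,\qquad \langle1|\hat c(s)\rangle=-\sigma\,[1-\lambda s+O(s^2)].\tag{3}$$

Suppose that $M=Q(-s)^\dagger Q(s)$ for $s=ik$. Suppose also that, for some vector $v$, both $Q-|v\rangle\langle1|/s$ and $Q^{-1}$ are analytic and bounded in a half-plane $\operatorname{Re}s>-\delta$, $\delta>0$. Then the unique exponentially decaying electroneutral solution is

$$\hat c(s)=-\frac{\sigma}{s}\,Q^{-1}(s)|v\rangle.\tag{4}$$

Indeed, $Q^{-1}(0)|v\rangle=0$, so $\hat c$ is regular at $s=0$. The residue of $Q\hat c$ then gives $\langle1|\hat c(0)\rangle=-\sigma$. If $\psi$ is set to zero for $x<0$, the left-hand side of (2) has the transform

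$$M_{\rm s}\hat c+\hat\psi|1\rangle=M\hat c+\Big(\frac{\psi(0)}{s}-\frac{4\Lambda\sigma}{s^2}\Big)|1\rangle .$$

The first form is regular at $s=0$. The second is analytic and decays in the left half-plane, because $M\hat c=-\sigma Q(-s)^\dagger|v\rangle/s$. Hence (2) holds for $x>0$. For the difference of two solutions, the same identity shows that $Q\hat c$ is entire and vanishes at infinity, so the difference is zero.

***EDL capacitance in the associative theory with chains.*** Consider finitely many species $\mathcal C$ of linear chains of tangent ions, with charges $q_1,\dots,q_n=\pm1$ and densities $\rho_{\mathcal C}$. Free ions have $n=1$. The composition is symmetric under charge reversal, so charge and number fluctuations decouple. Define

$$W_{\mathcal C}(u)=\sum_{i,j}q_iq_j\,u^{|i-j|},\qquad W(u)=\sum_{\mathcal C}\rho_{\mathcal C}W_{\mathcal C}(u)=\sum_{d=0}^{D}w_du^d,\tag{5}$$

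where $w_0=\rho$ and $w_D\ne0$. Since $\operatorname{Re}W_{\mathcal C}(e^{i\theta})=|\sum_jq_je^{ij\theta}|^2$, we have

$$\operatorname{Re}W(u)>0\qquad(|u|<1).\tag{6}$$

We take $c$ to be a polynomial in a formal variable $\nu$, with $\nu^{D+1}=0$. Functions of $\nu$ are understood as truncated Taylor series. The bilinear form is $\langle F|F'\rangle=\langle FF'\rangle$, where $\langle\nu^d\rangle=m_d$. The closure is

$$M(r)=\frac{l_{\rm B}}{r}|1\rangle\langle1|\quad(r>1),\qquad G(r)=\delta(\mathbf r)+\frac{\nu}{2\pi}\,\delta(r-1)\quad(r\leqslant1).\tag{7}$$

It imposes the Coulomb tail, the hard core and the bonds at contact.

For free ions and pairs with degree of dissociation $\alpha$, take $m_0=\rho$ and $m_1=w_1/2=-(1-\alpha)\rho/2$. After rescaling the second component, the matrix of the form is Wertheim's two-density matrix [18], and (7) is the charge part of the AMSA. The ideal-chain approximation [7–9] corresponds to $m_d=2^{-d}w_d$.

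We fix the weights differently. Let $\phi=(1-e^{-s})/s$ and $\bar\phi=\phi(-s)$. At $l_{\rm B}=0$, the closure is solved by $M=(1-\nu\bar\phi)(1-\nu\phi)$, which is the case $\gamma=\Gamma=0$ of the calculation below. The charge structure factor is then

$$\langle1|G|1\rangle=\sum_dm_d\sum_{i=0}^d\phi^i\bar\phi^{\,d-i}.$$

The term $d$ describes ions that are $d$ bonds apart. Their distribution is normalized only if

$$m_d=\frac{w_d}{d+1},\tag{8}$$

and we adopt this choice. It leaves pairs unchanged. For $d=2$ it gives the distance distribution $2r/3$ on $1<r<2$, which is exact for a freely jointed hard-sphere trimer. It also yields the useful identity

$$\Big\langle\frac1{(1-u\nu)(1-u'\nu)}\Big\rangle=\int_0^1W\big(\tau u+(1-\tau)u'\big)\,d\tau\equiv W[u,u'].\tag{9}$$

Our main result is the following.

**(A)** *For every composition and every $l_{\rm B}>0$, the equation*

$$4\Gamma^2(1+\Gamma)^2=4\pi l_{\rm B}\,W(t),\qquad t=\frac1{1+\Gamma},\tag{10}$$

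*has exactly one positive root. This root gives a solution of (7) and (8) with exponentially decaying correlations. The capacitance and the electrostatic free-energy density, measured from isolated aggregates, are*

$$C=2\Gamma,\qquad \beta f_{\rm el}=-l_{\rm B}\int_t^1W(u)\,du+\frac{\Gamma^3}{3\pi}.\tag{11}$$

*The root.* Put $z=1+\Gamma=1/t$. By Poisson's formula, (10) reads $\Lambda H(t)=1$, where

$$H(t)=\frac{t^4W(t)}{(1-t)^2}=\frac{t^2(1+t)}{1-t}\int_0^{2\pi}\frac{\operatorname{Re}W(e^{i\theta})}{z^2-2z\cos\theta+1}\,\frac{d\theta}{2\pi}.\tag{12}$$

This function increases strictly from $0$ to $\infty$ on $0<t<1$, so there is exactly one root.

*The factor.* Define

$$X=\frac1{z-\nu},\quad U=\frac1{1-\nu},\quad A=1-\nu\phi,\quad P=\phi+(1-\phi)X,\quad\gamma=\frac{2\Lambda}{\Gamma}.$$

Then $P=(A+\Gamma\phi)X$ and $U-X=\Gamma UX$. By (9), equation (10) is $\Gamma^2=\Lambda\langle X^2\rangle$, so $\gamma\langle X^2\rangle=2\Gamma$. We claim that the factor is

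$$Q(s)=A+\frac\gamma s\,|X\rangle\langle P|.\tag{13}$$

Since $\nu$ is nilpotent, $\det A=1$. Hence

$$f(s)\equiv s\det Q=s+2\Gamma+2\Lambda\Big\langle\frac{X^2\phi}{A}\Big\rangle,\qquad Q^{-1}=\frac1A-\frac{\gamma}{f}\,\Big|\frac XA\Big\rangle\Big\langle\frac PA\Big|.\tag{14}$$

We prove separately below that $f$ has no zeros in $\operatorname{Re}s\geqslant0$. As $f=s+O(1)$ for $\operatorname{Re}s\geqslant-1$, the hypotheses of (4) then hold with $v=\gamma X$.

*The Coulomb tail.* Let $j=\sin k/k$ and $\chi=\phi\bar\phi=2(1-\cos k)/k^2$. Using $\phi+\bar\phi=2j$ and $\bar\phi-\phi=s\chi$, we find

$$
\begin{aligned}
Q(-s)^\dagger Q(s)={}&1-2j\nu+\chi\nu^2-2\Lambda\chi|X\rangle\langle X|\\
&+\frac{4\Lambda}{k^2}\Big[\chi|1\rangle\langle1|+(j-\chi)\big(|1\rangle\langle X|+|X\rangle\langle1|\big)+(1-2j+\chi)|X\rangle\langle X|\Big].
\end{aligned}
$$

We take this as $M$. It is even and self-adjoint. After subtraction of $4\Lambda|1\rangle\langle1|/k^2$, it is an entire function of exponential type one, bounded for real $k$. By the Paley–Wiener theorem, $M_{\rm s}$ vanishes for $r>1$, as required.

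*The core condition.* Let $g(x)$ be $G-\delta$ integrated over a plane at height $x$. The second condition in (7) says that $g$ is constant for $|x|<1$ and drops by $\nu$ at $x=1$. Put

$$J=\nu U-\Gamma\,\frac{|UX\rangle\langle UX|}{\langle UX\rangle},\tag{15}$$

where $\langle UX\rangle=tW[t,1]>0$ by (6). This operator is self-adjoint and satisfies

$$J|1\rangle=|X-1\rangle,\qquad(J+1)|X\rangle=\frac{\langle X^2\rangle}{\langle UX\rangle}|UX\rangle.\tag{16}$$

The factor $Q$ is the Laplace transform of $\delta(x)+\gamma|X\rangle\langle1|+q(x)$. Here $q=-\nu+\gamma(1-x)|X\rangle\langle X-1|$ on $(0,1)$, and $q=0$ elsewhere. Consider the equation

$$g(x)+q(x)+\int_0^1q(x')g(x-x')\,dx'+\gamma|X\rangle\langle1|\Big(\frac12+\int_0^xg\Big)=0,\qquad x>0.\tag{17}$$

Set $g=J$ on $(-1,1)$. For $0<x<1$, the left-hand side reduces to

$$(1-\nu)J-\nu+\frac\gamma2|X\rangle\langle X|(J+1),$$

which vanishes by (15) and (16). For $x>1$, let (17) define $g$ as the solution of a Volterra equation, and extend $g$ evenly. The jump of $q$ gives the required drop $\nu$.

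It remains to show that $G=\delta+g$ is the inverse of $M$. The Laplace transform of (17) expresses $\hat g$ as $Q^{-1}$ applied to an entire function plus $-\gamma|X\rangle\langle1|/(2s)$. Thus $g$ decays exponentially. Letting $x\to\infty$ in (17) gives $\langle1|G(k=0)=0$.

With this identity, (17) states that $QG$ is the transform of a function supported on $x\leqslant0$. Therefore $MG$ is analytic in the left half-plane. It is even, and it is regular at the origin because $\langle1|G=O(k^2)$. It tends to $1$ at infinity, so Liouville's theorem gives $MG=1$.

*The capacitance.* Equations (4) and (14) give $\langle1|\hat c\rangle=-\sigma\gamma\langle X/A\rangle/f$. Writing $f=s+\gamma\langle PX/A\rangle$, we obtain

$$-\frac{\sigma}{\langle1|\hat c\rangle}=\phi+\frac{s+\gamma(1-\phi)\langle X^2/A\rangle}{\gamma\langle X/A\rangle}=1-\frac s2+s\,\frac{1+\gamma\langle UX^2\rangle/2}{\gamma\langle UX\rangle}+O(s^2).$$

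Since $\Gamma UX^2=UX-X^2$, the last fraction equals $1/(2\Gamma)$. Thus $\lambda=1/(2\Gamma)-1/2$, and (3) gives $C=2\Gamma$.

*The free energy.* By (16), the Coulomb energy density in units of $k_{\rm B}T$ is

$$l_{\rm B}\langle1|J|1\rangle=l_{\rm B}\Big(\int_0^tW-\rho\Big).$$

The function $l_{\rm B}(\int_0^tW-\rho)+\Gamma^3/(3\pi)$ is stationary in $\Gamma$ precisely when (10) holds, and it vanishes as $l_{\rm B}\to0$. It is therefore the result of the charging process at fixed composition. Subtracting its value at $\Gamma=0$ gives (11).

***Absence of zeros of the factor.*** We first exclude zeros of $f$ on the imaginary axis. At the origin, $f(0)=\gamma\langle UX\rangle>0$. At nonzero multiples of $2\pi i$, we have $\phi=0$ and $f=s+2\Gamma\neq0$. For the remaining $s=ik$ it suffices to take $k>0$. Put

$$y=1/\phi=\xi+i\eta,\qquad\eta=k/2,\qquad\xi=\eta\cot\eta,\qquad|y|>1,$$

and define, for real polynomials $N$,

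$$\mathcal E[N]=\Lambda\Big\langle\frac{N(\nu)}{(z-\nu)^2(y-\nu)(\bar y-\nu)}\Big\rangle .$$

Suppose that $f(ik)=0$. The imaginary and real parts give $\mathcal E[1]=1$ and $\mathcal E[\xi-\nu]=-\Gamma$. Equation (10) gives $\mathcal E[(\xi-\nu)^2+\eta^2]=\Gamma^2$. With $h=\xi+\Gamma$, these imply $\mathcal E[h-\nu]=0$ and $\mathcal E[(h-\nu)^2]=-\eta^2$. Consequently,

$$\mathcal E[(z-\nu)^2]=(1-\xi)^2-\eta^2,\qquad\mathcal E[(h-\nu)^2+\eta^2]=0.\tag{18}$$

*Case $\eta\leqslant2$.* The function $1/\eta-\cot\eta$ increases from zero and is less than $0.96$ at $\eta=2$. Hence $0<1-\xi<\eta$, and the first quantity in (18) is negative. But it equals $\Lambda|\phi|^2W[\phi,\bar\phi]$, which is positive by (6). This is a contradiction.

*Case $\eta>2$.* The second quantity in (18) is $\Lambda\langle p\bar p\rangle$, where

$$p(\nu)=\frac{b}{(z-\nu)(y-\nu)},\qquad b=y+\Gamma-\nu,$$

and $\bar p$ has conjugate coefficients. We now let $\nu$ be a complex number with $|\nu|\leqslant1$, so that $\operatorname{Im}b>1$. Direct calculation gives

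$$1-\frac{p(0)}{p(\nu)}=\frac{\nu B}{zyb},\qquad B=yb+\Gamma(z-\nu)=(y+\Gamma)b+\Gamma(1-y).$$

Let $Y=|y|$ and $L=|y-1|$. We claim that $|B|\leqslant zY|b|$.

If $(Y-1)|b|\geqslant L$, then $|z-\nu|\leqslant|b|+L\leqslant Y|b|$, and the first form of $B$ proves the claim. Otherwise,

$$z\leqslant|b|+L+1<\frac{Y-1+YL}{Y-1}.\tag{19}$$

By the second form of $B$, the values of $b$ that violate the claim fill a disc. Its centre is $\Gamma(1-y)(\bar y+\Gamma)/\Delta$ and its radius is $\Gamma zYL/\Delta$, where

$$\Delta=z^2Y^2-|y+\Gamma|^2=\Gamma\,[z(Y^2-1)+L^2].$$

The top of the disc has imaginary part $\Gamma z(YL-\eta)/\Delta$. A violation with $\operatorname{Im}b>1$ and $\eta>2$ would therefore require

$$L^2<z(YL-Y^2-1)\leqslant z(Y-1)(L-Y),$$

where we used $L-Y\leqslant1$. Then $L>Y$, and (19) gives

$$L^2<(Y-1+YL)(L-Y)\leqslant L(L-Y)+YL=L^2,$$

which is impossible. This proves the claim.

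It follows that $|1-p(0)/p|\leqslant1$, that is, $\operatorname{Re}[p/p(0)]\geqslant1/2$ on the closed disc. By Herglotz's formula, $p(\nu)=p(0)\int d\mu(\zeta)/(1-\zeta\nu)$, where $\mu$ is a probability measure with continuous density on the unit circle. Equation (9) yields

$$\langle p\bar p\rangle=|p(0)|^2\iint W[\zeta,\bar\zeta']\,d\mu(\zeta)\,d\mu(\zeta').$$

The real part is positive by (6), since $W$ is averaged over chords of the disc. This contradicts (18).

Finally, the argument applies to any $\Gamma>0$ and any real polynomial satisfying (6), with $\Lambda$ defined by (10). Deform $W$ linearly to a positive constant, and then reduce $\Gamma$ below $1$. No zero crosses the imaginary axis. None escapes to infinity, because $f=s+O(1)$ uniformly in the right half-plane. At the end of the deformation $f=s+2\Gamma+2\Gamma^2\phi$, whose real part is at least $2\Gamma(1-\Gamma)>0$ there. Thus $f$ has no zeros in $\operatorname{Re}s\geqslant0$, which completes the proof of (A).

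***EDL capacitance in the mesoscopic theory.*** Here the field has one component, with charge structure factor [13,14]

$$\Big(\frac{4\Lambda\cos k}{k^2}+\frac1{\rho_{\rm R}}\Big)^{-1}=\frac{k^2}{4\Lambda\mathcal D(k)},\qquad\mathcal D(k)=\cos k+\frac{k^2}{\kappa_{\rm R}^2},\qquad\kappa_{\rm R}^2=4\Lambda\rho_{\rm R}.\tag{20}$$

The effective density $\rho_{\rm R}$ is found self-consistently. We use only the fact that (20) must be positive. This means $\kappa_{\rm R}^2<\kappa_\lambda^2=-k_0^2/\cos k_0\approx7.79$, where $k_0\approx2.459$ solves $k+2\cot k=0$.

The inverse decay lengths $a_n$ are the roots of $a^2=\kappa_{\rm R}^2\cosh a$ with positive real part. References [15,16] keep the two leading roots and smear the electrode charge over a layer. Their formulas on the two sides of the Kirkwood line can be written together as

$$C_{\rm two}=a_1a_2\,\frac{e^{-a_2/2}-e^{-a_1/2}}{a_1-a_2}.\tag{21}$$

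The hard-wall problem (2) can instead be solved with all roots.

**(B)** *For the kernel (20), the capacitance at a hard wall is given by*

$$\frac1{C_{\rm all}}=\frac12+\frac1\pi\int_0^\infty\frac{\ln\mathcal D(k)}{k^2}\,dk=\sum_n\frac1{a_n}.\tag{22}$$

*However $\rho_{\rm R}$ is determined, $C_{\rm all}$ is bounded by a universal constant, and*

$$C_{\rm two}<k_0\sin(k_0/2)<2.32.\tag{23}$$

To prove (22), take $\langle1|1\rangle=\rho_{\rm R}$ and $Q=\kappa_{\rm R}F(s)/s$, with

$$F(s)=\exp\Big[\frac s\pi\int_0^\infty\frac{\ln\mathcal D(k)}{k^2+s^2}\,dk\Big],\qquad\operatorname{Re}s>0.$$

This is the Wiener–Hopf factor, satisfying $F(ik)F(-ik)=\mathcal D(k)$ and $F(0)=1$. The function $\mathcal D/(1+k^2/\kappa_{\rm R}^2)$ is positive, analytic in a strip, and equal to $1+O(k^{-2})$. The hypotheses of (4) therefore hold. We obtain $\langle1|\hat c\rangle=-\sigma/F$, so $\lambda=F'(0)$. This is the first equality in (22). A similar logarithmic integral appears in the theory of the anomalous skin effect [19].

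The function $\mathcal D$ is entire, of exponential type one, and polynomially bounded on the real axis. Nevanlinna's representation for such functions [20] gives, for $\omega>0$,

$$\ln|\mathcal D(i\omega)|=\omega+\sum_n\ln\Big|\frac{\omega-a_n}{\omega+\bar a_n}\Big|+\frac{2\omega}\pi\int_0^\infty\frac{\ln\mathcal D(k)}{k^2+\omega^2}\,dk .$$

Dividing by $\omega$ and letting $\omega\to0$ gives the second equality, with conjugate roots summed together.

The integral in (22) decreases with $\kappa_{\rm R}$. At $\kappa_{\rm R}=\kappa_\lambda$ the representation still holds. The sum is then strictly positive, because only finitely many of the infinitely many zeros of $\mathcal D$ are real. Hence $C_{\rm all}$ is bounded.

For real $a_1>a_2$, equation (21) gives

$$C_{\rm two}\leqslant a_2(1+a_2/2)e^{-a_2/2}\leqslant2/e+8/e^2<2.$$

For $a_{1,2}=\alpha_0\pm i\alpha_1$, the root equation gives $2\alpha_0\alpha_1=\kappa_{\rm R}^2\sinh\alpha_0\sin\alpha_1$. The pair that leaves the real axis at the Kirkwood line therefore keeps $\alpha_1<\pi$. Eliminating $\kappa_{\rm R}$ gives

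$$\alpha_1^2-\alpha_0^2=-2(\alpha_0\coth\alpha_0)\,\alpha_1\cot\alpha_1 .$$

For $\alpha_1>\pi/2$ this implies $\alpha_1+2\cot\alpha_1>0$, so in all cases $\alpha_1<k_0$. Consequently,

$$C_{\rm two}=(\alpha_0^2+\alpha_1^2)\,e^{-\alpha_0/2}\,\frac{\sin(\alpha_1/2)}{\alpha_1}<\Big[\frac{\alpha_0^2}2+k_0\sin\frac{k_0}2\Big]e^{-\alpha_0/2}.$$

The last expression decreases with $\alpha_0$, because $k_0\sin(k_0/2)>2$. This proves (23).

***Results.*** We first write the chemical equilibrium. By stationarity in $\Gamma$, the electrostatic chemical potential of a chain is $\beta\mu_{\mathcal C}=-l_{\rm B}\int_t^1W_{\mathcal C}$. As in the AMSA, we include one hard-sphere contact value $g^{\rm hs}$ per bond [18]. The MAL for a chain of $n$ ions is then

$$\rho_{\mathcal C}=K^{(0)}_{\mathcal C}\Big(\frac{\rho_{\rm free}}2\Big)^n(g^{\rm hs})^{n-1}\exp\Big\{l_{\rm B}\int_t^1[W_{\mathcal C}(u)-n]\,du\Big\},\tag{24}$$

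where $K^{(0)}_{\mathcal C}$ is the association constant at infinite dilution. Equations (10), (11) and (24) form a closed system.

For pairs, $W_{\mathcal C}=2-2u$, and these equations become

$$4\Gamma^2(1+\Gamma)^3=\kappa^2(\alpha+\Gamma),\qquad1-\alpha=\frac\rho2\alpha^2K^{(0)}g^{\rm hs}\exp\Big[-l_{\rm B}\frac{\Gamma(2+\Gamma)}{(1+\Gamma)^2}\Big],$$

together with $C=2\Gamma$. These are exactly the AMSA equations of [5,16].

Next include trimers and tetramers with alternating charges, and let $x_n$ be the fraction of ions in $n$-mers. Equation (10) gives

$$4\Gamma^2(1+\Gamma)^2=\kappa^2\Big[x_1+x_2(1-t)+x_3\Big(1-\frac{4t}3+\frac{2t^2}3\Big)+x_4\Big(1-\frac{3t}2+t^2-\frac{t^3}2\Big)\Big].\tag{25}$$

For any fixed composition containing charged species, weak coupling gives

$$C^2\simeq4\pi l_{\rm B}W(1)=4\pi l_{\rm B}\sum_{\mathcal C}\rho_{\mathcal C}\Big(\sum_iq_i\Big)^2 .$$

This is the Debye–Hückel law with the correct net charges. The ideal-chain weights replace $W(1)$ by $\sum_d(d+1)2^{-d}w_d$. They assign a squared charge of $1/2$ to the alternating trimer and $-1/8$ to the neutral alternating hexamer.

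The closed form also gives bounds that need no knowledge of the association constants.

**(C)** *For every mixture of chains with alternating charges,*

$$\sqrt{2+2\sqrt{1+\kappa^2}}-2<C\leqslant\sqrt{1+2\kappa}-1.\tag{26}$$

*Both bounds are sharp, and they differ by less than one. Joining chains always lowers $C$. The lower bound holds for arbitrary charge sequences.*

Poisson's formula gives $W(t)>\rho(1-t)/(1+t)$. Inserting this in (10) gives $4z^2(z^2-1)>\kappa^2$, which is the lower bound. For an alternating chain of $n$ ions,

$$W_n(u)=n\,\frac{1-u}{1+u}+\frac{2u\,[1-(-u)^n]}{(1+u)^2}.$$

For $0<u<1$ it follows that

$$W_n+W_m-W_{n+m}=\frac{2u\,[1-(-u)^n][1-(-u)^m]}{(1+u)^2}>0.$$

Joining chains thus lowers $W$, and by (12) it lowers $\Gamma$. The upper bound is the MSA value, attained for free ions. The lower bound is approached as $n\to\infty$. Their difference is less than one because $1+2\kappa<2+2\sqrt{1+\kappa^2}$.

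We can now compare the theories. For pairs alone, $4\Gamma(1+\Gamma)^3\geqslant\kappa^2$. Combining this inequality and (26) with (23), we find for every choice of association constants that

$$C>2.32>C_{\rm two}\quad\text{if}\quad\frac{\rho}{T^*}\geqslant\begin{cases}3.8&\text{for pairs (AMSA)},\\[2pt]5.5&\text{for arbitrary chains}.\end{cases}\tag{27}$$

Moreover, as $\rho/T^*\to\infty$, both $C/C_{\rm two}$ and $C/C_{\rm all}$ grow at least as fast as $(\rho/T^*)^{1/4}$. The near coincidence reported in [16] lies at $2<\rho/T^*<2.2$, and it cannot persist on cooling.

Equation (10) explains the difference. The capacitance has the MSA form with the density $W(t)$, which for pairs is $\rho(\alpha+\Gamma)/(1+\Gamma)$ and not the free-ion density $\alpha\rho$. Bound ions take part in screening, and $W(t)>\rho\Gamma/(2+\Gamma)$. In contrast, positivity of (20) forces $\rho_{\rm R}<\kappa_\lambda^2T^*/(4\pi)$, which vanishes at low temperature.

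***Conclusions.*** The equilibrium between free ions and chains of any length can be described by a quadratic functional, provided that the hard core and the bonds are imposed on the correlation function. We have obtained its capacitance, free energy and MAL in closed form. The theory contains the AMSA exactly and has the correct Debye–Hückel limit for every chain. Its solution decays at all densities and temperatures.

Renormalizing only the ion density, as in the mesoscopic theory, does not reproduce this equilibrium. The resulting capacitance saturates, whether two decay modes or all of them are kept.

The chain theory shares several limitations with the AMSA. Its auxiliary components have an indefinite quadratic form, it neglects the change of the kernel near the wall, and it retains finite screening when all aggregates are neutral. Branched clusters need not satisfy (6) and are not covered. We have made no comparison with simulations, so the accuracy of (25) for the exact RPM remains to be tested.
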